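\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{First-passage times, clouds of excursions and hiding exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Werner's theorem on SLE($\kappa,\rho$) conditioned to avoid a restriction sample, and of his formula for the hiding exponents. The exponent is read off a Brownian first-passage time, in one computation for all parameters. Adding independent excursions to a restriction sample then transfers this computation to the hiding events themselves, without a separation lemma.
\end{abstract}

\section{Introduction}

Lawler, Schramm and Werner \cite{LSW1} determined the exponents that govern the non-intersection of Brownian paths in a half-plane. They later showed \cite{LSWr} that the right boundary of a union of Brownian excursions, or more generally of a one-sided restriction sample $K_\eta$ of exponent $\eta$, is an SLE($8/3,\rho$). Werner \cite{W} used this to study events in which the paths may cross, but only some of them may appear on the right boundary.

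His main result has two parts. Set
\begin{equation}\label{sigma}
\nu=\frac{\rho+2}{\kappa}-\frac12,\qquad \sigma=\sqrt{\nu^2+4\alpha/\kappa}-\nu .
\end{equation}
First, an SLE($\kappa,\rho$) started at a small distance $a$ from an independent sample $K_\alpha$ avoids it up to time $1$ with probability $\sim ca^\sigma$, and conditioning on avoidance turns it into an SLE($\kappa,\rho+\kappa\sigma$). Second, the probability that $K_\eta$ hides an independent $K_\beta$ between scales $1$ and $R$ decays with exponent
\begin{equation}\label{hide}
\sigma(\eta,\beta)=\frac14\Big(\sqrt{24\beta+(\sqrt{1+24\eta}-3)^2}-(\sqrt{1+24\eta}-3)\Big).
\end{equation}
For $m$ Brownian motions that hide $n$ others, all staying in the half-plane, the exponent is $n+m+\sigma(m,n)$.

The derivation in \cite{W} rests on the absolute continuity relations between Bessel processes of dimension at least $2$. The range $\eta<1/3$ therefore needs a second argument, which first conditions the curve to avoid the boundary. The step from an SLE started at $a>0$ to the actual hiding events is not written out, and the Brownian case is referred to the methods of \cite{LSWup}. As Werner points out, even the existence of the exponent is not obvious, because the usual submultiplicativity is missing. The later accounts that we know \cite{W2,L2,DB} follow the same Girsanov approach.

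We prove both parts from two observations.
\begin{itemize}
\item In a suitable clock, the logarithm of the gap between the driving function and the force point is a Brownian motion with constant drift, and the curve meets $K_\alpha$ at an independent exponential time. So the gap reaches $r$ before this happens with probability \emph{exactly} $(a/r)^\sigma$, whatever the sign of the drift.
\item Adding to $K_\eta$ an independent Poisson family of excursions with an endpoint in $[0,1]$ produces \emph{exactly} the SLE($8/3,\rho$) started with gap $1$. The two sets thus get separated at the cost of an event that is independent of both.
\end{itemize}
The proof of (\ref{hide}) then needs no Girsanov transformation, no case distinction at $\eta=1/3$ and no submultiplicativity. To identify the conditioned curve, one only has to change a constant drift.

Section~\ref{S3}, which takes about a page, replaces Sections 2.2 and 3 of \cite{W} and the computations in its Sections 4.1 and 4.2 (we use the numbering of the 2003 preprint). Section~\ref{S4} proves the geometric statements. It treats half-annuli for all $\eta,\beta>0$, with bounds up to constants, then strips in the range $\eta\ge1/3$ in which \cite{W} introduces them, and finally Brownian motions. We do not revisit the further applications in \cite{W}, such as the two-sided exponents.

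Most of the ingredients are known. The clock is Lamperti's \cite{Lam}, and such time changes have been used for SLE since \cite{LSW1}. The martingale that we stop is Werner's density written in that clock (see also \cite{L2}). The Poissonian construction of restriction samples comes from \cite{W2}, and non-uniform clouds of excursions appear in the work of Qian \cite{Q} and of Lupu and Wu \cite{LuW}. The law in Lemma~\ref{add} is one of the one-sided trichordal restriction measures of \cite{Q}. What we have not seen before is the use of this coupling to obtain hiding estimates.

\section{Background}

Throughout, $c$ and $C$ are positive constants that do not depend on $R$, and $B(z,r)$ is a closed disc.

\subsection{Excursions and one-sided restriction}

Let $P_{x,y}$ be the law of the Brownian excursion from $x$ to $y$ in the upper half-plane $\HH$, and let $\mu=\iint (x-y)^{-2}P_{x,y}\,dx\,dy$. For a bounded hull $A$, let $h:\HH\setminus A\to\HH$ be the conformal map with $h(z)=z+o(1)$ at infinity. It sends the restriction of $\mu$ to excursions that avoid $A$ onto the restriction of $\mu$ to excursions with both ends in $h(\R\setminus A)$; see \cite[Chapter 5]{L}. For $x<y$ to the left of $A$, we thus have
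\[
P_{x,y}[\text{avoid }A]=q(x,y):=\frac{h'(x)h'(y)(y-x)^2}{(h(y)-h(x))^2},
\]
and integration gives
\begin{equation}\label{mass}
\mu[\text{both ends in }[x,y],\text{ hit }A]=-\log q(x,y).
\end{equation}
For $x=-\infty$, the right-hand side is $-\log h'(y)$.

The \emph{right domain} of a set $S$ is the component of $\HH\setminus\overline S$ adjacent to the large positive reals. Its boundary in $\HH$ is the \emph{right boundary} of $S$. The closure of its complement in $\HH$, together with $\R_-$, is the \emph{filling} of $S$.

An \emph{$\eta$-cloud} is a Poisson process of intensity $\eta\mu$ on the excursions with both ends in $\R_-$. For each $\varepsilon>0$, only finitely many of its excursions of diameter greater than $\varepsilon$ meet a given bounded set. By (\ref{mass}), its filling $K_\eta$ satisfies
\begin{equation}\label{re}
\PP[K_\eta\cap A=\emptyset]=h'(0)^\eta
\end{equation}
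when $A$ is disjoint from $\R_-$. This is the one-sided restriction sample of exponent $\eta$ \cite{LSWr,W2}. Its law is scale-invariant.

For integer $\eta$, the filling of $\eta$ independent excursions from $0$ to $\infty$ has the same law \cite{LSWr}. The height of such an excursion is a three-dimensional Bessel process, so the excursion avoids $A_+=[1/2,\infty)\times[0,1]$ with positive probability. Consequently,
\begin{equation}\label{finite}
\mu[\text{both ends in }\R_-,\text{ hit }A_+]<\infty .
\end{equation}

\subsection{The SLE($\kappa,\rho$) processes}

Let $\kappa>0$, $\rho>-2$ and $a\ge0$. Let $Y/\sqrt\kappa$ be a Bessel process of dimension $2+2\nu$ with $Y_0=a$, and put
\[
O_t=-\int_0^t\frac{2\,ds}{Y_s},\qquad W_t=O_t+Y_t,\qquad \partial_tg_t(z)=\frac2{g_t(z)-W_t},\quad g_0(z)=z .
\]
This Loewner chain is SLE($\kappa,\rho$) from $(0,a)$. It obeys Brownian scaling. At a stopping time $\tau$, the map $f_\tau=g_\tau-O_\tau$ sends its future to an SLE($\kappa,\rho$) from $(0,Y_\tau)$. Let $r_t$ be the radius of the smallest disc about $0$ that contains the hull at time $t$. We use the deterministic bounds \cite[Chapters 3 and 4]{L}
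\begin{equation}\label{det}
r_t\le C\big(\sqrt t+\sup_{s\le t}|W_s|\big),\qquad |f_t(z)-z|\le7r_t,\qquad \Im f_t(z)\le\Im z .
\end{equation}

Now let $\kappa=8/3$, and relate $\rho>-2$ to $\eta>0$ by
\begin{equation}\label{eta}
\eta=\frac{(\rho+2)(3\rho+10)}{32},\qquad\text{that is,}\qquad \nu=\frac{\sqrt{1+24\eta}-3}4 .
\end{equation}
The chain is generated by a simple curve $\gamma$ from $a$ to $\infty$. It avoids $(a,\infty)$, and it also avoids $(-\infty,0)$ if $\eta\ge1/3$. For every smooth hull $A$ attached to $(a,\infty)$,
\begin{equation}\label{avoid}
\PP[\gamma\cap A=\emptyset]=h'(a)^{5/8}\,h'(0)^{\rho(3\rho+4)/32}\Big(\frac{h(a)-h(0)}a\Big)^{3\rho/8}.
\end{equation}
Indeed, the right-hand side is the initial value of the bounded martingale of \cite[Section 8]{LSWr}, which converges to the indicator of the event; see also \cite[Lemmas 1--3]{D}. Such avoidance probabilities determine the law of a filling \cite{LSWr}. For $a=0$, (\ref{avoid}) reduces to (\ref{re}), so the filling of $\gamma$ is $K_\eta$.

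\section{Conditioning an SLE($\kappa,\rho$)}\label{S3}

Take any $\kappa>0$, $\rho>-2$ and $\alpha,a>0$. Run an SLE($\kappa,\rho$) from $(0,a)$, and let $T$ be the first time at which its hull meets an independent $K_\alpha$. Let $\tau_r$ be the hitting time of $r$ by $Y$.

For $t<\tau_0$, define
\[
u(t)=\int_0^t\frac{\kappa\,ds}{Y_s^2},\qquad Z_{u(t)}=\log(Y_t/a).
\]
By Lamperti's representation, which is It\^o's formula for $\log Y$ (see \cite[Chapter XI]{RY}), $(Z_u)_{u\ge0}$ is a Brownian motion with drift $\nu$. Put $\lambda=2\alpha/\kappa$. Since $\partial_t\log g_t'(0)=-2/Y_t^2$, formula (\ref{re}) gives
\[
\PP[T>t\mid Z]=g_t'(0)^\alpha=e^{-\lambda u(t)}\qquad(t<\tau_0).
\]
Thus $T<\tau_0$, and $\zeta=u(T)$ is exponential with rate $\lambda$ and independent of $Z$.

The number $\sigma$ in (\ref{sigma}) is the positive root of $\sigma^2/2+\nu\sigma=\lambda$. So $e^{\sigma Z_u-\lambda u}$ is a martingale. For $r\ge a$, it is bounded up to the first passage time $S$ of $Z$ at $\log(r/a)$, and it tends to $0$ if $S=\infty$. Optional stopping yields
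\begin{equation}\label{exact}
\PP[\tau_r<T]=\EE[e^{-\lambda S}]=(a/r)^\sigma .
\end{equation}
This is the only computation of an exponent that Section~\ref{S4} needs.

Weighting by this martingale changes the drift of $Z$ to $\bar\nu=\nu+\sigma>0$. The weighted law $\bar\PP$ is therefore that of SLE($\kappa,\rho+\kappa\sigma$). Hence, for $\tau=\tau_r$ or $\tau=t$, and for every functional $F\ge0$ of the chain up to time $\tau$,
\begin{equation}\label{weight}
\EE[F;\,\tau<T]=\bar\EE[F\,(a/Y_\tau)^\sigma].
\end{equation}
For $\tau=\tau_r$ the weight is constant. For $\tau=t$, recall that under $\bar\PP$ the variable $Y_t^2/(2\kappa t)$ has the Gamma law of parameter $1+\bar\nu+N$, where $N$ is Poisson with mean $a^2/(2\kappa t)$. This is the non-central chi-square law. So
\begin{equation}\label{fixed}
\PP[T>t]=\Big(\frac{a^2}{2\kappa t}\Big)^{\sigma/2}\,\EE\Big[\frac{\Gamma(1+\bar\nu+N-\sigma/2)}{\Gamma(1+\bar\nu+N)}\Big].
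\end{equation}
The ratio is finite because $\sigma\le2\bar\nu$, and it decreases in $N$. As $a^2/t\to0$, the expectation thus tends to the value of the ratio at $N=0$.

Finally, fix $s$ and condition on $T>t$. By (\ref{weight}) and the Markov property, the chain up to time $s$ has density
\[
(a/Y_s)^\sigma\,\PP_{Y_s}[T>t-s]\,/\,\PP_a[T>t]
\]
with respect to $\bar\PP$, where subscripts indicate the initial gap. By (\ref{fixed}), this tends to $1$ as $t\to\infty$, and Scheff\'e's lemma applies. We have proved the following.

\begin{theorem}\label{T1}
Let $\kappa>0$, $\rho>-2$ and $\alpha,a>0$, and let $\sigma$ be given by (\ref{sigma}).
\begin{itemize}
\item For $r\ge a$, the event $\tau_r<T$ has probability $(a/r)^\sigma$. Given this event, the chain up to $\tau_r$ is exactly an SLE($\kappa,\rho+\kappa\sigma$).
\item $\PP[T>t]=\bar\EE[(a/Y_t)^\sigma]$, and as $a^2/t\to0$,
\[
\PP[T>t]\sim\frac{\Gamma(1+\nu+\sigma/2)}{\Gamma(1+\nu+\sigma)}\Big(\frac{a^2}{2\kappa t}\Big)^{\sigma/2}.
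\]
\item As $t\to\infty$, the chain conditioned on $T>t$ converges to SLE($\kappa,\rho+\kappa\sigma$), in total variation on every bounded time interval.
\end{itemize}
\end{theorem}

If the indicator of $t<T$ is replaced by the weight $g_t'(0)^\alpha1_{t<\tau_0}$, the same proof gives (\ref{weight}) at time $t$, and the asymptotics above, for $-\kappa\nu^2/4\le\alpha\le0$ as well. (When $\sigma<0$, the ratio in (\ref{fixed}) grows only polynomially in $N$.)

\section{Exponents}\label{S4}

From now on $\kappa=8/3$, $\alpha=\beta$, and $\rho$ is given by (\ref{eta}). Then (\ref{sigma}) becomes (\ref{hide}), for all $\eta,\beta>0$, and we write $\sigma=\sigma(\eta,\beta)$.

Let $K_\eta$ and $K_\beta$ be the fillings of two independent clouds. We say that $K_\eta$ \emph{hides} $K_\beta$ in a set $V$ if every point of $V$ on the right boundary of $K_\eta\cup K_\beta$ belongs to $K_\eta$.

\subsection{Hiding in a half-annulus}

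Write $V(b,R)=\{z\in\overline\HH:b\le|z|\le R\}$.

\begin{theorem}\label{T2}
For all $\eta,\beta>0$ and $R\ge2$,
\[
cR^{-\sigma}\le\PP[K_\eta\text{ hides }K_\beta\text{ in }V(1,R)]\le CR^{-\sigma}.
\]
\end{theorem}

Let $L$ be a third independent Poisson process of excursions. Its intensity is $\frac58\mu$ on those with both ends in $[0,1]$, and $\frac{3\rho+10}{16}\mu$ on those with one end in $[0,1]$ and the other in $\R_-$. Both coefficients are positive. A given compact subset of $\overline\HH\setminus[1,\infty)$ is, with positive probability, separated from $[1,\infty)$ by an excursion of $L$ that avoids it. We then say that $L$ \emph{covers} it.

\begin{lemma}\label{add}
The filling of $K_\eta\cup L$ has the law of the filling of SLE($8/3,\rho$) from $(0,1)$.
\end{lemma}

\begin{proof}
Let $A$ be a smooth hull attached to $(1,\infty)$, and let $\Delta=h(1)-h(0)$. Apply (\ref{mass}) to $(-\infty,1]$, $(-\infty,0]$ and $[0,1]$, and subtract. The excursions that hit $A$ and have one end in each of the last two intervals have mass $2\log(h'(0)/\Delta)$. So $K_\eta\cup L$ avoids $A$ with probability
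\[
h'(0)^\eta\Big(\frac{\Delta}{h'(0)}\Big)^{(3\rho+10)/8}\Big(\frac{h'(0)h'(1)}{\Delta^2}\Big)^{5/8}.
\]
This is (\ref{avoid}) with $a=1$.
\end{proof}

We also need to pass from the size of $Y$ to the size of the curve.

\begin{lemma}\label{radius}
For $a=1$, we have $\PP[r_T\ge R]\le CR^{-\sigma}$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $S_k=\inf\{u:e^{Z_u}\ge2^{-k}R\}$. By (\ref{exact}),
\[
\sum_{k\ge0}\PP[\zeta>S_k+k^2]\le\sum_{k\ge0}(2^k/R)^\sigma e^{-\lambda k^2}\le CR^{-\sigma}.
\]
Suppose that none of these events occurs. Before $\zeta$, the process $e^Z$ then stays below $R$, and for $k\ge1$ it spends time at most $k^2$ in $[2^{-k}R,2^{1-k}R]$. Hence $\int_0^\zeta e^{Z_u}du\le CR$. Since
\[
|O_T|=\frac2\kappa\int_0^\zeta e^{Z_u}du,\qquad T=\frac1\kappa\int_0^\zeta e^{2Z_u}du,
\]
(\ref{det}) gives $r_T\le CR$. Replace $R$ by a constant multiple of itself to conclude.
\end{proof}

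\noindent{\bf The upper bound.}
For later use, we bound a larger event. Let $U_y(b,R)$ be the event that there is no path in $V(b,R)$ which starts on $\R_+$, avoids $K_\eta$, and first meets $K_\beta$ at height at least $y$. Hiding in $V(b,R)$ implies $U_0(b,R)$, since the first meeting point would lie on the right boundary.

Let $\gamma$ be the SLE from $(0,1)$ that bounds $K_\eta\cup L$. It is independent of $K_\beta$. Immediately after $T$, it enters the interior of $K_\beta$. Indeed, for rational $t\in(T,\tau_0)$, some excursion of the $\beta$-cloud meets $\gamma[0,t]$, and by the strong Markov property this excursion draws loops around the point where it first does so.

Suppose that $L$ covers $B(0,1/2)\cap\overline\HH$ and that $r_T<R$. A path that follows $\gamma$ closely on its right then goes from $\R_+$ to $K_\beta$ inside $V(1/2,R)$ and avoids $K_\eta$. So $U_0(1/2,R)$ fails. As $L$ is independent of $(K_\eta,K_\beta)$, we get
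\[
c\,\PP[U_0(1/2,R)]\le\PP[r_T\ge R].
\]
By Lemma~\ref{radius} and scaling,
\begin{equation}\label{U0}
\PP[U_0(b,R)]\le C(b/R)^\sigma .
\end{equation}

\medbreak\noindent{\bf The lower bound.}
Now let $\gamma$ be the SLE from $(0,0)$ that bounds $K_\eta$. Given $\gamma[0,\tau_r]$, the excursions of the $\beta$-cloud that meet its hull are independent of the others. The map $f_{\tau_r}$ sends these others to a new $\beta$-cloud, and the rest of $\gamma$ to an independent SLE from $(0,r)$. Call this pair the configuration at level $r$. We impose three conditions in turn.
\begin{enumerate}
\item The hull at time $\tau_1$, and all excursions that meet it, lie in $\{|z|<b\}$. We fix $b>1$ so that this has probability at least $1/2$.
\item No other excursion meets the hull at time $\tau_R$, and this hull lies in $B(0,MR)$. Apply (\ref{exact}) and Lemma~\ref{radius} to the configuration at level $1$, and use (\ref{det}). The conditional probability is at least $R^{-\sigma}-C(MR-7b)^{-\sigma}$. We fix $M$ so that this is at least $R^{-\sigma}/2$.
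\item In the configuration at level $R$, scaled by $1/R$, the filling of the curve hides that of the cloud in $[-M',\infty)\times[0,1]$, where $M'=7M+1$. The conditional probability does not depend on $R$. It is positive by Lemma~\ref{add} and (\ref{finite}): it suffices that $L$ cover $[-M',1/2]\times[0,1]$ and that the $\beta$-cloud avoid $A_+$.
\end{enumerate}
All three hold with probability at least $cR^{-\sigma}$. Suppose that they do, and let $z\in V(b,R)\setminus K_\eta$ lie on the right boundary of $K_\eta\cup K_\beta$. By conditions 1 and 2, $z$ is on an excursion that misses the hull at time $\tau_R$. Discarding other excursions only enlarges the right domain. So $f_{\tau_R}(z)$ is on the right boundary of the configuration at level $R$, and not in the filling of its curve. By (\ref{det}), this contradicts condition 3.

Thus $K_\eta$ hides $K_\beta$ in $V(b,R)$, and Theorem~\ref{T2} follows by scaling. \qed

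\subsection{Strips}

\begin{theorem}\label{T3}
If $\eta\ge1/3$ and $\beta>0$, then $K_\eta$ hides $K_\beta$ in $\{1\le\Im z\le R\}$ with probability $R^{-\sigma+o(1)}$ as $R\to\infty$.
\end{theorem}

\noindent{\bf The upper bound.}
The event implies $U_1(2,R)$, so it suffices to show that
\begin{equation}\label{U1}
\PP[U_1(2,R)]\le R^{-\sigma+o(1)}.
\end{equation}
Let $F_k$ be the event that $K_\eta$ contains $[-2^{k+1},-2^k]\times[0,1]$, and let $F$ be the intersection of these events over $0\le k\le\log_2R$. Each $F_k$ has positive probability. Moreover $\PP[F_k]\to1$ by scaling, because the boundary curve of $K_\eta$ avoids $[-2,-1]$. For fixed $K_\beta$, the events $F_k$ and $U_1(2,R)$ are increasing in the $\eta$-cloud. Increasing events of a Poisson process are positively correlated \cite[Chapter 20]{LP}, so
\[
\PP[U_1(2,R)\cap F]\ge R^{-o(1)}\,\PP[U_1(2,R)].
\]

Now move the excursions of the $\beta$-cloud that hit $A_+$ into the $\eta$-cloud. This turns a configuration in $U_1(2,R)\cap F$ into one in $U_0(2,R)$. Indeed, a path that violates $U_0(2,R)$ after the move first meets the new $K_\beta$ outside $A_+$ and outside $[-R,-1]\times[0,1]$, hence above height $1$. It would have violated $U_1(2,R)$ before the move.

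The new pair of clouds has density at most $(1+\beta/\eta)^N$ with respect to the old one, where $N$ counts the excursions of the first cloud that hit $A_+$. By (\ref{finite}), $N$ is Poisson with finite mean, so this density has moments of all orders. H\"older's inequality gives, for every $\varepsilon\in(0,1)$,
\[
\PP[U_1(2,R)\cap F]\le C_\varepsilon\,\PP[U_0(2,R)]^{1-\varepsilon}.
\]
Together with (\ref{U0}), this proves (\ref{U1}).

\medbreak\noindent{\bf The lower bound.}
Repeat the previous lower bound, with the window $\R\times[0,1]$ in condition 3. Since $\Im f_t(z)\le\Im z$, this gives hiding in $\{|z|\ge b,\ \Im z\le R\}$, which suffices by scaling.

We must check that the new condition 3 has positive probability. The filling of $K_\eta\cup K_\beta$ is a copy of $K_{\eta+\beta}$, and is independent of $L$. So it is enough to show that the boundary curve $\gamma$ of $K_{\eta+\beta}$ avoids $(-\infty,-M']\times[0,1]$ with probability tending to $1$ as $M'\to\infty$.

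Suppose that $\gamma$ first meets a segment $[x,x+i]$, with $x<0$, at time $t$. This segment separates the left side of $\gamma[0,t]$ from infinity. Comparing harmonic measures from infinity gives $Y_t\le2$. But $Y_t\to\infty$, since $\eta+\beta>1/3$ means $\nu>0$. These times $t$, and hence these points $x$, therefore form a bounded set almost surely. \qed

\medbreak
For $\eta<1/3$, the exponent (\ref{hide}) is established by Theorems~\ref{T1} and~\ref{T2}, and we do not claim the strip version. An infinite strip is in any case a poor window when $\eta+\beta<1/3$, because the right boundary then returns to $\R_-$ at arbitrarily large scales.

\subsection{Brownian motions}

Start $n+m$ independent planar Brownian motions at $i$, where $n,m\ge1$, and stop them at height $R$. When they all stay in $\HH$, adjoin the segment $[0,i]$ to their union, and take the right domain and right boundary of this set within $\{0<\Im z<R\}$.

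\begin{theorem}\label{T4}
The probability that all the paths stay in $\HH$, and that every point of the right boundary at height at least $1$ lies on one of the last $m$ paths, is $R^{-n-m-\sigma(m,n)+o(1)}$ as $R\to\infty$.
\end{theorem}

Define $U_y(b,r)$ for paths by putting the last $m$ traces in place of $K_\eta$, and the first $n$ in place of $K_\beta$. This event depends only on the traces in $V(b,r)$. For excursions from $0$ to $\infty$, it is the previous event with $(\eta,\beta)=(m,n)$.

Its probability changes by at most a constant factor if each excursion is instead run from a point $z\in\overline\HH$ with $|z|\le b/2$ to a point $x\in\R\cup\{\infty\}$ with $|x|\ge2r$. To see this, note that the first hitting point $be^{i\theta}$ of the inner semicircle has a density comparable, uniformly in $z$, to a normalized multiple of $\sin\theta$ times the Poisson kernel at $(be^{i\theta},x)$. By the Markov property, we may thus move $z$ to $0$. Time reversal and the map $w\mapsto-br/w$ let us move $x$ to $\infty$ in the same way.

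\medbreak\noindent{\bf The upper bound.}
The paths stay in $\HH$ with probability $R^{-n-m}$. Given this, they are the initial parts of excursions from $i$ to $\infty$. With conditional probability $2^{-n-m}$, the continuations stay above height $R/2$, and then hiding implies $U_1(2,R/2)$. Apply (\ref{U1}).

\medbreak\noindent{\bf The lower bound.}
We place the event $U_0$ inside a large disc and close off its two ends with loops. Let $R$ be large, $d=R/2$ and $p=i(1+d)$. The map $\Phi(z)=i+z/(1-iz/d)$ sends $\HH$ onto the disc $\Omega$ with diameter $[i,p]$. It satisfies $|\Phi(z)-i|\le|z|$ and $|\Phi(z)-p|\le d^2/|z|$. So the part of $\overline\Omega$ outside $\Phi(V(1/2,5R))$ lies in $B(i,1/2)\cup B(p,R/20)$. Put $B_1=B(i,1/2)$ and $B_2=B(p,R/5)$, and require the following in succession.
\begin{enumerate}
\item Each path reaches $\Phi(B(i/8,1/16))$. All but the last do so within $B_1$. The last stays in $B(i,3/4)$ and first draws a loop around $B_1$.
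\item Each path then exits $\Omega$ in $\Phi(\{|x|\ge10R\})$, and the preimages of these pieces satisfy $U_0(1/2,5R)$.
\item All but the last path go on to height $R$ within $Q=\{|\Re z|<R/10,\ \Im z>\Im p-R/10\}$. The last stays in $\HH$, draws a loop around $B_2$, and then joins $B_2$ to height $R$ within $\{\Re z>R/10,\ \Im z>\Im p\}$.
\end{enumerate}
Steps 1 and 3 have conditional probability at least $c$. In step 2, each exit condition has probability at least $c/R$. By the comparison above and Theorem~\ref{T2}, the whole event has probability at least $cR^{-n-m-\sigma(m,n)}$.

On this event, let $\pi$ be a path in the strip that starts on $\R_+$ and avoids $[0,i]$ and the last $m$ paths. The two loops keep $\pi$ out of $B_1\cup B_2$. The union of $[0,i]$, $B_1$, $\overline\Omega$, $B_2$ and the final piece of the last path separates the left of the strip from the right, and $Q\setminus B_2$ lies on the left. The path $\pi$ cannot get there, because the last path joins $B_1$ to $B_2$ in $\Omega$. Each piece of $\pi$ in $\overline\Omega$ is the image of a path in $V(1/2,5R)$ that starts on $\R_+$, so by step 2 it misses the first $n$ paths.

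Hence $\pi$ never meets the first $n$ paths, and removing them does not change the right domain. \qed

\end{document}
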